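\documentclass[reqno,tbtags,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Triangulations of manifolds in which every simplex of codimension two has valence four or six}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
The valence of a codimension two simplex in a triangulated manifold is the number of top-dimensional simplices containing it. We prove that every closed piecewise linear manifold of dimension at least three has a triangulation in which every valence is $4$ or~$6$. The triangulation can be chosen to be flag and to admit either a regular colouring of vertices or a chess colouring of top-dimensional simplices. This extends to all dimensions, and sharpens, the theorem of Brady, McCammond, and Meier on three-dimensional manifolds. In dimension four it answers a question of Gaifullin. As a consequence, in Alexander's theorem on branched coverings of the sphere one can take all branching indices to be $2$ or~$3$.
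\end{abstract}

\section*{Introduction}

In a triangulated closed $n$-dimensional manifold the link of an $(n-2)$-dimensional simplex is a cycle. The length of this cycle is called the \textit{valence} of the simplex. Valence is the simplest combinatorial substitute for curvature, and one would like to know which restrictions on it have topological consequences. The following facts are known.

\begin{itemize}
\item By Euler's formula, every triangulation of a surface of negative Euler characteristic has a vertex of valence at least~$7$.
\item D.\,Cooper and W.\,Thurston~\cite{CoTh88} triangulated all closed orientable three-dimensional manifolds using five types of vertex links. The valences that occur are $4$, $6$, $8$, and~$10$.
\item N.\,Brady, J.\,McCammond, and J.\,Meier~\cite{BMM04} showed that the valences $4$, $5$, and~$6$ suffice for these manifolds.
\item If all valences of a triangulated three-dimensional manifold are at most~$5$, then its universal covering is the sphere (see the references in~\cite{Gai09}).
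\item The $15$-vertex triangulation of~$\CP^2$ found by A.\,A.\,Gaifullin~\cite{Gai09} has only the valences $4$ and~$6$.
\end{itemize}

For a general study of valence bounds see the thesis of F.\,Frick~\cite{Fri15}. Prompted by the last example, Gaifullin asked which four-dimensional manifolds can be triangulated with valences $4$, $5$, and~$6$, and for which of them one of these three numbers can be omitted.

We shall show that the valences $4$ and~$6$ always suffice, in dimension four and in every other dimension greater than two. A triangulation with no other valences will be called a \textit{$(4,6)$-triangulation}. A colouring of the vertices in $n+1$ colours is \textit{regular} if the ends of each edge have different colours. A \textit{chess colouring} is a black and white colouring of the $n$-dimensional simplices in which adjacent simplices have different colours. A simplicial complex is \textit{flag} if every set of pairwise adjacent vertices spans a simplex.

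\begin{maintheorem}
Let $M$ be a closed piecewise linear manifold of dimension $n\ge 3$. Then $M$ has a flag $(4,6)$-triangulation admitting a regular colouring of vertices. It also has a flag $(4,6)$-triangulation admitting a chess colouring of $n$-dimensional simplices.
\end{maintheorem}

If $M$ is orientable, the first triangulation has both colourings. If $M$ is not orientable, no triangulation has both (see~\cite[Section~2]{Gai09}). Each of the two colourings forces all valences to be even. Triangulations with even valences are exactly those whose canonical discrete connection, in the sense of I.\,A.\,Dynnikov and S.\,P.\,Novikov~\cite{DyNo03}, is flat. In this class the theorem is best possible: the valence~$4$ always occurs, and a valence of at least~$6$ occurs unless $M$ is covered by the sphere. To our knowledge, the universal bound~$6$ was not known in any dimension greater than three, and the omission of the valence~$5$ is new in dimension three as well.

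The proof consists of three steps. In section~\ref{section_skeleton} we observe that the problem is three-dimensional for every~$n$. If the three-dimensional skeleton of the cell decomposition dual to a triangulation is suitably subdivided, then coning off the remaining cells creates only the valences $4$ and~$6$. The difficulty is that the three-dimensional cells can be arbitrarily complicated and must be subdivided compatibly. In section~\ref{section_diagrams} we assemble each such cell from copies of one tetrahedron, glued along a single facet according to a planar diagram. In section~\ref{section_grid} we draw the diagrams in a fixed grid on the tetrahedron and obtain the required subdivision. The colourings are constructed in section~\ref{section_colour}.

Section~\ref{section_conseq} contains the application to branched coverings and returns to the second part of Gaifullin's question. The valence~$5$ can always be omitted. The valence~$4$ can be omitted for only finitely many four-dimensional manifolds of each Euler characteristic. We do not determine when the valence~$6$ can be omitted.

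\section{Reduction to the three-dimensional skeleton}
\label{section_skeleton}

We work in the piecewise linear category. Thus a triangulation of~$M$ is a finite simplicial complex piecewise linearly homeomorphic to~$M$. All cell complexes are regular, that is, their closed cells are embedded balls. We assume that $M$ is connected and $n\ge 3$.

Let $K$ be a triangulation of~$M$. The dual decomposition~$K^*$ has one $k$-dimensional cell for each simplex of codimension~$k$ in~$K$. A face of codimension~$r$ of a cell~$G$ of~$K^*$ lies in exactly $r$ facets of~$G$. It is convenient to regard $M$ as the boundary of one additional formal cell of dimension $n+1$, for which the same assertion holds. The \textit{carrier} of a cell of a subdivision is the smallest cell of~$K^*$ containing it.

Suppose that $L_3$ is a triangulation of the three-dimensional skeleton of~$K^*$ in which every cell is a subcomplex. For an edge~$e$ of~$L_3$ lying in a three-dimensional cell~$C$, let $a(e,C)$ be the number of tetrahedra of~$L_3$ that lie in~$C$ and contain~$e$. Extend $L_3$ to a triangulation~$L$ of~$M$ by triangulating the cells of dimensions $4,\ldots,n$, in this order, as cones over their boundaries.

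\begin{propos}
\label{propos_cone}
Assume that
\begin{enumerate}
\item $a(e,C)\in\{4,6\}$ if the carrier of~$e$ is~$C$;
\item $a(e,C)\in\{2,3\}$, and this number does not depend on~$C$, if the carrier of~$e$ is two-dimensional;
\item $a(e,C)=2$ if the carrier of~$e$ is one-dimensional.
\end{enumerate}
Then $L$ is a $(4,6)$-triangulation.
\end{propos}

\begin{proof}
We prove by induction on $k=4,\ldots,n+1$ that $L$ restricts to a $(4,6)$-triangulation of~$\partial G$ for every $k$-dimensional cell~$G$.

Let $k=4$. In the three cases listed, an edge $e\subset\partial G$ lies in one, two, and three facets~$C$ of~$G$ respectively. Its valence in~$\partial G$ is the sum of the corresponding numbers $a(e,C)$, so it is $4$ or~$6$.

Let $k>4$, and let $\rho\subset\partial G$ be a simplex of dimension $k-3$ with carrier~$F$. If $\dim F=k-1$, then $\rho$ is the cone over a simplex $\rho'\subset\partial F$. The valence of~$\rho$ in~$\partial G$ equals the valence of~$\rho'$ in~$\partial F$, and the induction hypothesis applies. Otherwise $\dim F$ is $k-2$ or $k-3$, and $F$ lies in two or three facets~$H$ of~$G$. For each of them $\rho$ has codimension one in the sphere~$\partial H$. Hence $\rho$ lies in exactly two top-dimensional simplices of the cone~$H$, and its valence is $4$ or~$6$.
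\end{proof}

We shall obtain $L_3$ from a cell subdivision~$P$ of the three-dimensional skeleton of~$K^*$. To distinguish the cells of~$P$ from those of~$K^*$, we call the three-dimensional cells of~$P$ \textit{bricks} and the two-dimensional cells \textit{polygons}. A polygon is \textit{outer} if it lies in the two-dimensional skeleton of~$K^*$, and \textit{inner} otherwise. An inner polygon is a face of exactly two bricks.

\begin{defin}
The subdivision~$P$ is \textit{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] No two edges have the same pair of ends. Two bricks have at most one common inner polygon.
\item[(A2)] Every polygon has $4$ or $6$ sides.
\item[(A3)] Every vertex of a brick lies on $2$ or $3$ edges of this brick.
\item[(A4)] Let $e$ be an edge of~$P$ in a three-dimensional cell~$C$ of~$K^*$. The number of bricks in~$C$ that contain~$e$ is $4$, $2$, or~$1$ according as the carrier of~$e$ has dimension $3$, $2$, or~$1$.
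\end{itemize}
\end{defin}

The next construction is modelled on the passage from the cubical tiling of~$\R^3$ to Sommerville's tiling by tetrahedra~\cite{Som23}, whose vertices form the body-centred cubic lattice.

\begin{constr}
Let $P$ be admissible. The vertices of~$L_3$ are the vertices of~$P$, a vertex~$\hat c$ for each brick~$c$, and a vertex~$\hat f$ for each outer polygon~$f$. For every side~$uv$ of every polygon~$f$ we take the tetrahedra
\begin{align*}
&\{u,v,\hat c,\hat c'\}&&\text{if $f$ is inner and $c$, $c'$ are the two bricks containing it;}\\
&\{u,v,\hat f,\hat c\}&&\text{if $f$ is outer and $c$ is any brick containing it.}
\end{align*}
The complex~$L_3$ consists of these tetrahedra and their faces.

By~(A1), the edges~$uv$ of~$L_3$ correspond bijectively to the edges of~$P$, and the edges~$\hat c\hat c'$ correspond bijectively to the inner polygons. Stellar subdivision of all these edges turns $L_3$ into the barycentric subdivision of~$P$. Therefore $L_3$ triangulates the three-dimensional skeleton of~$K^*$, and every cell is a subcomplex. We denote by~$L(P)$ the extension of~$L_3$ to~$M$ by cones.
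\end{constr}

\begin{propos}
\label{propos_LP}
If $P$ is admissible, then $L(P)$ is a $(4,6)$-triangulation of~$M$.
\end{propos}

\begin{proof}
We verify the assumptions of Proposition~\ref{propos_cone} for each kind of edge of~$L_3$.

An edge $\hat c\hat c'$ or~$\hat f\hat c$ has a three-dimensional carrier. It lies in one tetrahedron for each side of the corresponding polygon, so $a\in\{4,6\}$ by~(A2).

An edge~$u\hat c$ also has a three-dimensional carrier. It lies in two tetrahedra for each edge of~$c$ at~$u$, so $a\in\{4,6\}$ by~(A3).

An edge~$u\hat f$ has a two-dimensional carrier, and $a=2$.

Finally, $a(uv,C)$ is the number of polygons in~$C$ that contain~$uv$. This equals the number of bricks in~$C$ that contain~$uv$ if $uv\not\subset\partial C$, and exceeds it by one otherwise. By~(A4), we obtain $4$, $3$, or~$2$ according as the carrier has dimension $3$, $2$, or~$1$.
\end{proof}

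\begin{ex}
Suppose that $K$ is already a $(4,6)$-triangulation. Then the three-dimensional skeleton of~$K^*$ is an admissible subdivision of itself. We denote the resulting $(4,6)$-triangulation by~$\Phi(K)$. It is obtained from~$K^*$ by coning off all cells of dimension at least two. Its $n$-dimensional simplices correspond to the chains $F_1\subset\cdots\subset F_n$ of cells of~$K^*$ with $\dim F_k=k$.
\end{ex}

\section{Diagrams of matchings}
\label{section_diagrams}

From now on $K$ is a triangulation of~$M$ with a regular colouring in the colours $0,\ldots,n$. For example, the barycentric subdivision of any triangulation will do. Let $V$ be the vertex set of~$K^*$. The \textit{type} of the cell dual to a simplex~$\sigma$ is the set of colours absent from~$\sigma$. For every $v\in V$ and every proper subset~$I$ of the set of colours there is exactly one cell of type~$I$ containing~$v$, and its dimension is~$|I|$.

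The sides of a two-dimensional cell of type~$\{i,j\}$ have the types $\{i\}$ and~$\{j\}$ alternately. Hence the graph of each cell~$F$ of dimension $1$, $2$, or~$3$ is bipartite. We write $V(F)=V_+(F)\sqcup V_-(F)$ for its vertex set, choosing the signs arbitrarily for each~$F$.

A \textit{matching} on~$F$ is a bijection $\mu:V_+(F)\to V_-(F)$. The vertices $v$ and~$\mu(v)$ are called \textit{partners}. If $i$ belongs to the type of~$F$, then the edges of type~$\{i\}$ form a matching~$s_i$. Two matchings $\mu$ and~$\mu'$ \textit{differ by a switch} if $\mu^{-1}\mu'$ is a transposition. In this case exactly four vertices change their partners.

Let $e_0,\ldots,e_n$ be the standard basis of~$\R^{n+1}$. For a set~$I$ of at most three colours, put
$$
T_I=\operatorname{conv}\bigl(\{0\}\cup\{e_i\mid i\in I\}\bigr),\qquad
\Delta_I=\operatorname{conv}\{e_i\mid i\in I\}.
$$

\begin{defin}
Let $F$ be a cell of type~$I$ with $1\le |I|\le 3$. A \textit{diagram} for~$F$ is a subset $\Gamma_F\subset\Delta_I$ missing the vertices of~$\Delta_I$, together with a matching~$\mu_R$ on~$F$ for each \textit{region}~$R$, that is, each component of $\Delta_I\setminus\Gamma_F$. The region containing~$e_i$ must carry the matching~$s_i$. In addition, we require the following.
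\begin{itemize}
\item If $|I|=2$, then $\Gamma_F$ is finite, and the matchings of adjacent regions differ by a switch.
\item If $|I|=3$, then $\Gamma_F$ is a graph whose edges, called \textit{strands}, run in the interior of~$\Delta_I$. Its vertices are \textit{endpoints}, which have degree~$1$ and lie on~$\partial\Delta_I$, and \textit{crossings}, which have degree~$4$ and lie in the interior. The matchings on the two sides of a strand differ by a switch. The matchings around a crossing are, in cyclic order,
\begin{equation}
\label{eq_crossing}
\mu,\qquad \mu t,\qquad \mu tt',\qquad \mu t',
\end{equation}
where $t$ and~$t'$ are distinct transpositions of~$V_+(F)$.
\end{itemize}
A system of diagrams for all cells of dimensions $1$, $2$, and~$3$ is \textit{compatible} if, whenever $F'$ is a face of~$F$ of type~$J$, the diagrams for $F$ and~$F'$ assign the same partners to the vertices of~$F'$ at a generic point of~$\Delta_J$.
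\end{defin}

Diagrams are a variant of the charts used to describe surface braids and branched coverings~\cite{Kam02},~\cite{CaKa15}.

\begin{propos}
\label{propos_crossing}
For any vertex~$v$ of a three-dimensional cell, the partners of~$v$ in the four sectors around a crossing form, up to a cyclic shift, one of the sequences
$$
(a,a,a,a),\qquad (a,a,b,b),\qquad (a,a,b,c),
$$
where $a$, $b$, and~$c$ are distinct.
\end{propos}

\begin{proof}
If the transpositions $t$ and~$t'$ in~\eqref{eq_crossing} are disjoint, then at most one of them affects~$v$, and we get the first or the second sequence.

Otherwise they affect six vertices, three of each sign, and all other vertices give the first sequence. The matchings in opposite sectors differ by a cycle of length three. Hence each of the six vertices has different partners in opposite sectors. It has only three possible partners, so two adjacent sectors give the same partner. This leaves the second and the third sequence.
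\end{proof}

\begin{constr}
Given a diagram for a cell~$F$ of type~$I$, take one copy of~$T_I$ for each vertex of~$F$ and put
\begin{equation}
\label{eq_glue}
X(F)=\bigl(V(F)\times T_I\bigr)/\!\sim,\qquad
(v,x)\sim\bigl(\mu_R(v),x\bigr)\quad\text{for }v\in V_+(F),\ x\in\overline R.
\end{equation}
For a vertex~$v$ of~$K^*$, let $X(v)$ be the point~$(v,0)$.
\end{constr}

Let $B_I$ be the ball obtained by gluing two copies of~$T_I$ along~$\Delta_I$. Send the simplices indexed by~$V_+(F)$ to the first copy and those indexed by~$V_-(F)$ to the second. This gives a covering $X(F)\to B_I$ branched over~$\Gamma_F$. If the diagrams are compatible, then the preimage of~$\partial B_I$ is the union of the spaces~$X(F')$ over the proper faces~$F'$ of~$F$.

We need the following classical theorem of Clebsch and Hurwitz~\cite{Cle73},~\cite{Hur91} (see also~\cite{BeEd79}).

\begin{theorem}
\label{theorem_Clebsch}
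Let $t_1,\ldots,t_{2d-2}$ be transpositions of a $d$-element set that generate a transitive group and have trivial product. Then, for some numbering of the set, this sequence can be transformed into
\begin{equation}
\label{eq_normal}
(1\,2),\ (1\,2),\ (2\,3),\ (2\,3),\ \ldots,\ (d-1\ \,d),\ (d-1\ \,d)
\end{equation}
by finitely many moves $(t_l,t_{l+1})\mapsto(t_{l+1},\,t_{l+1}t_lt_{l+1})$.
\end{theorem}

Each move has finite order, so inverse moves are not needed. The use of this theorem to extend a branched covering from a sphere to a ball is well known~\cite{BeEd79}. What matters for us is that the branch set can be kept in a plane.

\begin{propos}
\label{propos_balls}
There is a compatible system of diagrams such that every $X(F)$ is a ball. For a two-dimensional cell~$F$ of type~$J$ with $2k$ sides, $\Gamma_F$ can be any set of $k-1$ interior points of~$\Delta_J$, provided that distinct faces of a three-dimensional cell receive disjoint sets.
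\end{propos}

\begin{proof}
If $F$ is an edge, then $\Gamma_F$ is empty and $X(F)$ is a segment.

Let $F$ have type~$\{i,j\}$ and $2k$ sides. Then $s_i^{-1}s_j$ is a cycle of length~$k$, hence a product of $k-1$ transpositions. So one can pass from~$s_i$ to~$s_j$ by $k-1$ switches, which defines a diagram. The space~$X(F)$ is a connected $k$-sheeted covering of a disk with $k-1$ simple branch points. Its Euler characteristic is~$1$, and therefore it is a disk.

Now let $C$ be a three-dimensional cell of type~$I$ with $2d$ vertices. It has $3d$ edges and $d+2$ two-dimensional faces. The faces of each type partition~$V(C)$, so their diagrams together define matchings on~$C$ along~$\partial\Delta_I$. Going around the triangle, we obtain a closed sequence of matchings $\mu_0,\mu_1,\ldots,\mu_r=\mu_0$ in which neighbours differ by a switch. Here $r=3d-(d+2)=2d-2$. The transpositions $t_l=\mu_{l-1}^{-1}\mu_l$ have trivial product. The group they generate contains all the permutations~$s_i^{-1}s_j$, so it is transitive, because the graph of~$C$ is connected. Thus Theorem~\ref{theorem_Clebsch} applies. We discard the moves with $t_l=t_{l+1}$, since they change nothing.

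Identify $B_I$ with a round ball and $\Delta_I$ with its equatorial disk. Divide the ball into concentric shells, one for each move, and an inner ball. Starting from the $r$ points on~$\partial\Delta_I$, draw strands in~$\Delta_I$ towards the centre. In the shell assigned to a move on $(t_l,t_{l+1})$, let the $l$th and the $(l+1)$st strands cross, and give the new region between them the matching~$\mu_{l-1}t_{l+1}$. Here the notation refers to the current sequence. This crossing has the form~\eqref{eq_crossing}. On the boundary of the inner ball the sequence is~\eqref{eq_normal}, so every second matching is~$\mu_0$. Join the consecutive pairs of strands by $d-1$ disjoint arcs, cutting off $d-1$ disjoint half-disks from the inner disk, and give the central region the matching~$\mu_0$. This is the diagram for~$C$.

The preimage of the inner ball consists of $d$ balls. For each~$l$, the $l$th and the $(l+1)$st ball are slit along the $l$th half-disk and glued crosswise. An opened slit is a disk in the boundary of a ball. Hence the preimage is a chain of balls glued along disjoint boundary disks, so it is a ball.

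It remains to show that the preimage of each shell is the product of a surface and a segment. Choose a cylinder $D\times[0,1]$ in the shell that contains the two crossing arcs, misses the other strands, and in which the branch set is the cone over four boundary points. Outside the cylinder the covering is a product. Each of the disks $D\times\{0\}$ and $D\times\{1\}$ contains two branch points with distinct transpositions, so all components of their preimages are disks. Consequently, each component of the preimage of $\partial(D\times[0,1])$ is a sphere made of two disks and an annulus. The components of the preimage of the cylinder are the cones over these spheres, and the product structure extends over them. Thus $X(C)$ is a ball with a collar attached.
\end{proof}

Let $T$ be the union of the simplices~$T_I$ with $|I|=3$, and let $X$ be the quotient of $V\times T$ by all the identifications~\eqref{eq_glue}. By compatibility, the balls~$X(F)$ embed in~$X$. They form a cell complex with the same face poset as the three-dimensional skeleton of~$K^*$. We identify $X$ with this skeleton by a homeomorphism constructed cell by cell. Notice that the projection $X\to T$ is well defined and is injective on each \textit{sheet} $\{v\}\times T$.

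\section{An admissible subdivision}
\label{section_grid}

\begin{constr}
Let $N$ be a positive integer and $\eps=1/(5N)$. For $|I|=3$, the barycentric coordinates in~$T_I$ are $x_i$, $i\in I$, and $x_*=1-\sum_{i\in I}x_i$. Cut $T_I$ by all the planes
$$
x_\alpha=m\eps,\qquad \alpha\in I\cup\{*\},\quad m=1,\ldots,N.
$$
The resulting decompositions of the tetrahedra~$T_I$ agree on common faces. We call their union the \textit{grid}.
\end{constr}

On an open cell of the grid, each coordinate either has a constant value $m\eps\le 1/5$, or varies between two consecutive such values, or is \textit{large}, that is, greater than~$1/5$. At least one of the four coordinates is large. Hence each cell is combinatorially the product of a cube and a simplex whose vertices correspond to the large coordinates. In particular, all cells are simple polytopes. On an edge exactly two coordinates are constant. The edge lies in $4$, $2$, or~$1$ three-dimensional cells of~$T_I$ according as none, one, or both of these constants are zero.

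An edge is \textit{short} if it has one large coordinate and \textit{long} if it has two. A two-dimensional cell is a \textit{square} with four short sides, a \textit{long quadrangle} with two opposite short sides and two long sides, or a triangle with three long sides.

Put $y_\alpha=\min(x_\alpha/\eps,N)$. At a vertex of the grid these numbers are integers, and we define its colour by
\begin{equation}
\label{eq_phi}
\varphi=\sum_\alpha y_\alpha \pmod 2.
\end{equation}
The ends of a short edge have different colours.

\begin{propos}
\label{propos_position}
The number~$N$ and the diagrams in Proposition~\ref{propos_balls} can be chosen so that the following holds for each three-dimensional cell~$C$ of type~$I$.
\begin{enumerate}
\item The intersection of~$\Gamma_C$ with a two-dimensional cell of the grid in~$\Delta_I$ is either empty, or one segment joining the midpoints of two short sides, or, in the case of a square, two crossing segments joining the midpoints of opposite sides.
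\item Every strand joins the midpoints of two opposite sides of some square that contains no crossing.
\end{enumerate}
\end{propos}

\begin{proof}
For each two-dimensional cell~$F$ of type~$\{i,j\}$ with $i<j$, place the points of~$\Gamma_F$ at rational values of~$x_j$ in the interval $(0,1/5)$. Let $I=\{i,j,k\}$ with $i<j<k$, and consider the parallelograms
$$
Z=\{x\in\Delta_I\mid x_j,x_k\le 1/5\},\qquad
Z'=\{x\in\Delta_I\mid x_i,x_k\le 1/5\}.
$$
The grid divides each of them into $N^2$ squares, and corresponding rows of squares are joined by long quadrangles. Every endpoint of~$\Gamma_C$ lies on one of the sides $x_j=0$ and $x_k=0$ of~$Z$, or on the side $x_i=0$ of~$Z'$.

By an isotopy fixed on~$\partial\Delta_I$, push $\Gamma_C$ into~$Z$, except for segments $x_k=\mathrm{const}$ leading from~$Z$ to the endpoints on the side $x_i=0$. By a further isotopy, make $\Gamma_C$ a union of segments parallel to the sides of~$Z$, with all corners and crossings at rational interior points of~$Z$.

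Do this for all~$C$. Then choose $N$ so that $1/5$ and all the rational coordinates just used are even multiples of~$\eps$. Move each segment from its line $x_\alpha=b$ to the line $x_\alpha=b+\eps/2$, and move the points of the sets~$\Gamma_F$ by the same rule. The diagrams remain compatible. The strands now run along the middle lines of every second row and column, and all corners and crossings are centres of squares. In particular, (2) holds. Finally, in each square containing a corner, replace the bent arc by the segment with the same ends. This gives~(1).
\end{proof}

The crossings of~$\Gamma_C$ and the midpoints of edges of the grid lying on~$\Gamma_C$ will be called \textit{nodes}. They divide $\Gamma_C$ into \textit{segments}. In each strand select one segment as in~(2). Put $\varphi=0$ at all crossings and endpoints, and colour the nodes of each strand alternately, moving from both ends towards the selected segment. Call an edge or a segment \textit{good} if its ends have different colours. Thus all short edges of the grid are good, and so are all segments except possibly the selected ones.

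\begin{constr}
Let $v$ be a vertex of a three-dimensional cell~$C$ of type~$I$. A strand of~$\Gamma_C$ is \textit{visible from}~$v$ if $v$ has different partners on its two sides. Subdivide the tetrahedron $\{v\}\times T_I$ by the grid. Then add, as new vertices and edges in the facet $\{v\}\times\Delta_I$, the nodes and segments of all strands visible from~$v$.

By Proposition~\ref{propos_crossing}, a square containing a crossing either stays whole, or is cut into two halves, or is cut into a half and two quarters. For every two-dimensional cell of the grid in~$\Delta_I$, the partner of~$v$ is constant on each of the resulting pieces, and different pieces give different partners. If $v'$ is the partner on some piece, then this piece is exactly the part of the cell where $v$ and~$v'$ are partners. Hence it is also a piece for~$v'$, with the same vertices and edges. So the identifications~\eqref{eq_glue} glue whole cells isomorphically, and we obtain a cell subdivision~$P_0$ of~$X$. It is regular, since each closed cell lies in one sheet.

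The function~$\varphi$ colours the vertices of~$P_0$. Bisect every edge of~$P_0$ that is not good, and give the new vertex the colour opposite to that of the ends. Denote the resulting subdivision by~$P$. All its edges are good.
\end{constr}

\begin{propos}
\label{propos_admissible}
The subdivision~$P$ is admissible.
\end{propos}

\begin{proof}
Bisection of edges preserves (A1), (A3), and~(A4), so we check these three conditions for~$P_0$.

(A1). Every edge~$e$ has an end that belongs to exactly the same sheets as~$e$. Indeed, if $e$ does not lie over a triangle~$\Delta_I$, take an end with $x_*>0$. If $e$ lies over an edge of the grid in~$\Delta_I$, take an end that is a vertex of the grid. If $e$ lies over a segment of a diagram, take an end that is not a crossing. Hence two edges with the same ends lie in a common sheet. This sheet projects injectively to~$T$, and edges project to straight segments, so the two edges coincide.

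Two bricks in the same tetrahedron have at most one common polygon, since they are convex and only polygons in~$\Delta_I$ have been cut. Two bricks in different tetrahedra can share an inner polygon only over~$\Delta_I$. A brick has at most one facet of the grid in~$\Delta_I$, and the pieces of this facet are glued to different tetrahedra. So in this case too there is at most one common inner polygon.

(A2). Suppose that a polygon of~$P_0$ has $p$ sides, of which $g$ are good. In~$P$ it has $2p-g$ sides. This number is at least~$3$, and it is even because all edges of~$P$ are good. It therefore suffices to show that $2p-g\le 7$. This holds for a triangle, for a quadrangle with a good side, and for a pentagon with three good sides. We now list all polygons of~$P_0$.
\begin{itemize}
\item An unchanged cell of the grid is a triangle or a quadrangle with a short side.
\item A cell of the grid not contained in~$\Delta_I$ has at most one side in~$\Delta_I$. If this side receives a node, then it is short and the cell is a square. The cell becomes a pentagon with three short sides.
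\item A square without a crossing that is cut between opposite sides gives two quadrangles, each with a short side.
\item A square cut between adjacent sides gives a triangle and a pentagon. Two sides of the pentagon are short edges, and a third is a good segment.
\item A long quadrangle that is cut gives two quadrangles sharing a good segment.
\item At a crossing, a quarter of the square is a quadrangle with two good segments as sides. A half is a pentagon whose sides include a short edge and two good segments.
\end{itemize}

(A3). A vertex of the grid lies on three edges of each brick containing it. A node at the midpoint of an edge of the grid lies on the two halves of this edge and on one segment of the brick. A crossing lies on two or three segments of the brick, by Proposition~\ref{propos_crossing}.

(A4). Let $e$ be an edge in~$X(C)$, where $C$ has type~$I$. The dimension of the carrier of~$e$ is the number of coordinates $x_i$, $i\in I$, that do not vanish identically on~$e$. If $e$ does not lie over~$\Delta_I$, then it belongs to one tetrahedron of~$X(C)$, and (A4) is the property of the grid noted above. If $e$ lies over an edge of the grid in~$\Delta_I$, then it belongs to two tetrahedra. Each of them contributes two bricks if $e$ is interior to~$\Delta_I$, and one brick if $e$ lies over~$\partial\Delta_I$. The totals are $4$ and~$2$, as required. If $e$ lies over a segment of~$\Gamma_C$, then its carrier is~$C$. It belongs to the four tetrahedra involved in the switch, and each of them contributes one brick.
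\end{proof}

Propositions~\ref{propos_LP} and~\ref{propos_admissible} show that $L(P)$ is a $(4,6)$-triangulation of~$M$.

\section{Chess colourings and regular colourings}
\label{section_colour}

A regularly coloured triangulation of an oriented manifold has a \textit{standard} chess colouring: a simplex is black if the ordering of its vertices by colours agrees with the orientation, and white otherwise.

\begin{propos}
\label{propos_chess}
The triangulation~$L(P)$ constructed in section~\ref{section_grid} admits a chess colouring.
\end{propos}

\begin{proof}
Lift $K$, the diagrams, $P$, and~$L(P)$ to the oriented two-sheeted covering of~$M$. The standard chess colouring of the lift of~$K$ is a function~$\beta$ with values in~$\Z_2$ on the vertices of the dual decomposition. Partners have different values of~$\beta$.

For a brick or an outer polygon~$c$ in the sheet of a vertex~$v$, put
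$$
\psi(c)=\beta(v)+\sum_\alpha\lfloor y_\alpha\rfloor\pmod 2,
$$
where the sum is evaluated at an interior point of~$c$. Two bricks with a common inner polygon have different values of~$\psi$. Indeed, either they are separated by one plane of the grid in the same tetrahedron, or they lie over the same cell of the grid in the tetrahedra of two partners. An outer polygon has the same value of~$\psi$ as every brick containing it.

Colour the vertices of the lift of~$L(P)$ as follows, representing residues modulo~$2$ by $0$ and~$1$. A vertex~$u$ of the subdivision receives the colour~$\varphi(u)$. The vertex~$\hat c$ of a brick receives the colour $2+\psi(c)$, and the vertex~$\hat f$ of an outer polygon receives the colour $3-\psi(f)$. The apex of a cell of dimension $k\ge 4$ receives the colour~$k$. This colouring is regular.

The deck transformation reverses the orientation and preserves the colours of~$K$, so it changes~$\beta$. Hence it interchanges the new colours $2$ and~$3$ and preserves the others. This transposition compensates for the reversal of orientation. Therefore the standard chess colouring of the lift of~$L(P)$ is invariant and descends to~$L(P)$.
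\end{proof}

\begin{propos}
\label{propos_Phi}
Let $L$ be a $(4,6)$-triangulation. Then $\Phi(L)$ is flag. If $L$ has a chess colouring, then $\Phi(L)$ has a regular colouring. If $L$ has a regular colouring, then $\Phi(L)$ has a chess colouring.
\end{propos}

\begin{proof}
A set of pairwise adjacent vertices of~$\Phi(L)$ consists of the apexes of a chain of cells of~$L^*$ and of pairwise adjacent vertices of~$L^*$ lying in all these cells. The graph of~$L^*$ has no triangles, since three pairwise adjacent $n$-dimensional simplices of~$L$ would surround a simplex of valence~$3$. Besides, an edge of~$L^*$ lies in every cell containing both its ends. Hence the set spans a simplex.

Given a chess colouring of~$L$, use it to colour the vertices of~$L^*$ by $0$ and~$1$, and give the apex of each cell of dimension $k\ge 2$ the colour~$k$. This is a regular colouring of~$\Phi(L)$.

Given a regular colouring of~$L$, the types of the cells in a chain $F_1\subset\cdots\subset F_n$ determine an ordering of the $n+1$ colours. Passing to an adjacent $n$-dimensional simplex of~$\Phi(L)$ changes this ordering by a transposition. Its parity is a chess colouring of~$\Phi(L)$.
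\end{proof}

\begin{proof}[Proof of the Main Theorem]
The $(4,6)$-triangulation $L=L(P)$ has a chess colouring by Proposition~\ref{propos_chess}. By Proposition~\ref{propos_Phi}, the two required triangulations are $\Phi(L)$ and~$\Phi(\Phi(L))$.
\end{proof}

\section{Consequences and the role of the numbers 4, 5, and 6}
\label{section_conseq}

J.\,W.\,Alexander~\cite{Ale20} proved that every closed orientable piecewise linear manifold is a branched covering of the sphere. A.\,Ram\'\i rez~\cite{Ram75} showed that the branch set can be taken to be the codimension two skeleton of an $n$-dimensional simplex. The Main Theorem adds control of the branching indices. Regard $S^n$ as two copies of a simplex~$\Delta^n$ glued along their boundaries.

\begin{cor}
For $n\ge 3$, every closed orientable piecewise linear $n$-dimensional manifold is a covering of~$S^n$ branched over the $(n-2)$-dimensional skeleton of~$\Delta^n$, in such a way that every branching index over the open $(n-2)$-dimensional faces is $2$ or~$3$.
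\end{cor}

\begin{proof}
Take a regularly coloured $(4,6)$-triangulation with its standard chess colouring. Map the black simplices to the first copy of~$\Delta^n$ and the white simplices to the second, respecting the colours of vertices. The branching index along an $(n-2)$-dimensional simplex is half its valence.
\end{proof}

Our construction also preserves bounded local complexity.

\begin{propos}
For all $n\ge 3$ and~$A$ there is a number~$A'$ with the following property. Suppose that $M$ has a triangulation with $m$ simplices in which each vertex lies in at most $A$ simplices. Then the triangulations in the Main Theorem can be chosen with at most $A'm$ simplices, each vertex lying in at most $A'$ of them.
\end{propos}

\begin{proof}
Here ``bounded'' means bounded in terms of $n$ and~$A$. Let $K$ be the barycentric subdivision of the given triangulation. Each cell of~$K^*$ has a bounded number of faces and lies in a bounded number of cells. So the sets~$\Gamma_F$ for two-dimensional cells can be chosen one after another from a fixed finite set of rational positions. Up to isomorphism, there are then finitely many three-dimensional cells with diagrams on their faces. Fixing one diagram for each of them, we obtain a bounded~$N$ in Proposition~\ref{propos_position}. Hence $L(P)$ has a bounded number of simplices in each cell of~$K^*$, which gives both estimates for~$L(P)$. The operation~$\Phi$ changes only the constants.
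\end{proof}

Thus, whenever finitely many vertex links suffice to triangulate a class of $n$-dimensional manifolds (compare~\cite{CoTh88}), finitely many vertex links suffice for $(4,6)$-triangulations of this class.

The next proposition shows what cannot be improved. Its arguments are standard. For the count in~(2) and~(3), compare~\cite{PeSh67} and~\cite{JaSw03}.

\begin{propos}
Let $K$ be a triangulation of a closed connected manifold~$M$ of dimension $n\ge 3$, and let $f_k$ be the number of its $k$-dimensional simplices.
\begin{enumerate}
\item If all valences are even, then one of them is~$4$. If all valences are~$4$, then $M$ is covered by the sphere.
\item If $n=4$ and all valences are at least~$5$, then $\chi(M)\ge f_0\ge 14$.
\item If $n\ge 5$, then some valence is at most~$4$.
\end{enumerate}
\end{propos}

\begin{proof}
The link of a simplex of codimension three is a two-dimensional sphere, so it has a vertex of valence at most~$5$. This proves the first assertion of~(1). If all valences are~$4$, give every simplex the metric of the spherical simplex with right dihedral angles. There are no singularities in codimension two. By induction on the codimension, all further links are simply connected manifolds of constant curvature~$1$, hence unit spheres. So $M$ has constant curvature~$1$.

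Let $n=4$. Then $2f_3=5f_4$. Summing the Euler characteristics of the links of edges gives $2f_1=3f_2-6f_3+10f_4$. The sum of the valences is~$10f_4$. Therefore
$$
\chi(M)=f_0-\frac{f_2}{2}+f_4=f_0+\frac1{10}\sum_{\dim\rho=2}\bigl(\operatorname{val}(\rho)-5\bigr).
$$
If all valences are at least~$5$, then $\chi(M)\ge f_0$. Moreover, the link of an edge has at least $12$ vertices, so $f_0\ge 14$. This proves~(2). For~(3), apply~(2) to the link of a simplex of codimension five, which has Euler characteristic~$2$.
\end{proof}

\begin{remark}
We can now summarize the situation for Gaifullin's question. Every closed piecewise linear four-dimensional manifold has a triangulation with valences in $\{4,5,6\}$, and the valence~$5$ is never needed. The valence~$4$ is needed whenever $\chi(M)<14$, in particular for $S^4$, $\CP^2$, and the torus. It is also needed for all but finitely many manifolds of any given Euler characteristic, and for all manifolds of dimension greater than four.

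Two points remain open. We have no description of the four-dimensional manifolds that can be triangulated with valences $5$ and~$6$. We also do not know whether, for $n\ge 4$, the bound~$6$ in the Main Theorem can be lowered to~$5$ when odd valences are allowed.
\end{remark}

\end{document}
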